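\documentclass[aps,prx,reprint,nofootinbib,amsmath,amssymb]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Wss}{W^{ss}}
\newcommand{\Cs}{C^{s}_{\rho}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{An Arrow of Time for Every Dissipative Chaotic Attractor
in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which chaotic attractors can be generated stably in only one direction
of time? Lu recently showed that the reversed Lorenz attractor is not
the exact output of any attracting, finite-dimensional, invertible $C^2$
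system. That theorem assumes that the stable fibers of the target are
totally disconnected, which has to be verified for each target. We prove
that in three dimensions chaos and dissipation suffice. If an attracting
set of a smooth volume-contracting three-dimensional flow has positive
topological entropy, its reversal has no stable autonomous generator.
The generator may be merely continuous, noninvertible, infinite
dimensional, and only Lyapunov stable. The obstruction persists up to a
positive error tolerance that is independent of the generator. It covers
the Lorenz equations at all positive parameters with positive entropy,
and chaotic attracting sets of area-contracting H\'enon maps. The
statement is false in dimension four. In every dimension, we obtain the
same conclusions for attracting sets that satisfy Lu's fiber condition
with respect to a hyperbolic measure. The proof combines an integer
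invariant of approximate reversed trajectories with Katok's closing
argument and Yomdin's reparametrization lemma.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A model trained on a chaotic signal can often continue the signal
unaided. The same signal played backward seems harder to learn. A
reservoir network that regenerates the Lorenz attractor can fail on its
reversal~\cite{Lu2026}, and learned weather models predict the past less
accurately than the future~\cite{Hassanzadeh2026}. When is there no
stable model of the reversed motion to be learned at all?

Lu~\cite{Lu2026} made this question precise and gave an obstruction. Let
$A$ be an attractor with time-$\tau$ map $f$. A generator is a second
system $g$ with a compact invariant set $\Lambda$ and a continuous
readout $\pi$ of $\Lambda$ onto $A$, such that
$\pi\circ g=f^{-1}\circ\pi$. Lu proved that $\Lambda$ cannot be an
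attracting set of a finite-dimensional $C^2$ diffeomorphism or flow,
provided that $f$ has an ergodic measure of positive entropy whose local
stable fibers are totally disconnected on a set of positive measure. The
argument applies Ledrappier--Young theory~\cite{LY1985} to the
generator. We know of no stronger result on this question.

That result leaves three matters open. First, the fiber condition is
hard to check. For the classical Lorenz attractor its verification rests
on singular hyperbolicity, established with computer
assistance~\cite{Tucker2002}. Second, many models lie outside the
generator class. Recurrent networks need not be invertible, rectified
linear units are not differentiable, and delayed feedback has an
infinite-dimensional state. Third, only exact generation is excluded.

We address all three. For smooth dissipative flows in dimension three,
we replace the fiber condition by positive topological entropy alone.
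Of the generator we ask only continuity, a locally connected state
space, and Lyapunov stability. We also show that the errors of
generators cannot be made arbitrarily small, in a sense defined below.
The last two improvements hold in any dimension when the fiber condition
is satisfied for a hyperbolic measure.

The proof starts from a gap in the intersection of $A$ with the stable
manifold of a periodic orbit. Such a gap lets one count, continuously in
the state, how many turns remain before a reversed trajectory leaves the
orbit. A generator would have to give a single count on a small
connected set of initial states, yet it must produce arbitrarily large
counts there. It then remains to find a gap. If there were none, the
stable manifolds of all positive-entropy measures would lie in $A$, and
in dimension three they would form walls that no connected set outside
$A$ can cross. We show that this limits the stretching of the complement
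of $A$ to a subexponential rate. Volume contraction forces the
complement into exponentially many compartments between walls, which is
a contradiction.

Several ingredients come from earlier work. Buescu and
Stewart~\cite{BuescuStewart1995} and Hirsch and
Hurley~\cite{HirschHurley1997} used local connectedness to restrict the
components of stable sets. Crovisier and
Pujals~\cite{CrovisierPujals2018} used stable curves as separating walls
in a class of dissipative surface maps, defined by requiring these
curves to leave the attracting region. We use Katok's closing
argument~\cite{Katok1980} on cross-sections, as Lian and
Young~\cite{LianYoung2012} did for semiflows. The subdivision of
iterated disks into pieces of bounded geometry is due to
Yomdin~\cite{Yomdin1987} and Gromov~\cite{Gromov1987}.

The results are stated in Sec.~\ref{sec:setup} and proved in
Sec.~\ref{sec:proof}. Section~\ref{sec:examples} gives applications and
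examples showing that the hypotheses are needed, and
Sec.~\ref{sec:discussion} describes the scope of the conclusions. Two
appendices derive the forms of the standard tools that we use.

\section{The obstruction}
\label{sec:setup}

Let $F$ be a vector field on a finite-dimensional Riemannian manifold
$M$ without boundary, with flow $\phi_t$ and distance $d$. A compact set
$A$ is \emph{attracting} if it has an open neighborhood $U$, with
compact closure, such that
\begin{equation}
\phi_t(\overline U)\subset U\quad(t>0),\qquad
A=\bigcap_{t\ge0}\phi_t(\overline U).
\label{eq:attractor}
\end{equation}
Equivalently, $A$ is invariant and asymptotically stable. It need not be
transitive and may contain equilibria. We call $A$ \emph{dissipative} if
$\vol\phi_t(U)$ decays exponentially in $t$. This holds whenever
$\operatorname{div}F<0$ on $A$.

Fix $\tau>0$ and put $f=\phi_\tau$. Following Ref.~\cite{Lu2026}, the
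local stable fiber $\Cs(x)$ is the set of $x'\in A$ for which
$d(f^nx,f^nx')$ is less than $\rho$ for all $n\ge0$ and tends to zero.
An $f$-ergodic measure of positive entropy gives no mass to equilibria,
and its Lyapunov exponent along $F$ is zero. We call it
\emph{hyperbolic} if its other exponents, counted with multiplicity, are
nonzero. In dimension three this is automatic, by Ruelle's
inequality~\cite{Ruelle1978} for $f$ and $f^{-1}$.

On the generator side, $X$ is a metric space, $g:X\to X$ is continuous,
and $\Lambda\subset X$ is compact. Our standing assumption is that every
point of $\Lambda$ has arbitrarily small connected neighborhoods in $X$.
Manifolds and open or convex subsets of Banach spaces qualify.

A \emph{stable generator} of $f^{-1}|_A$ is such a system with
$g(\Lambda)\subset\Lambda$, together with a continuous surjection
$\pi:\Lambda\to A$ satisfying
\begin{equation}
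\pi\circ g=f^{-1}\circ\pi\qquad\text{on }\Lambda,
\label{eq:factor}
\end{equation}
where $\Lambda$ is Lyapunov stable. That is, for each neighborhood of
$\Lambda$, all forward orbits starting close enough to $\Lambda$ remain
in that neighborhood. The attracting generators of Ref.~\cite{Lu2026}
are of this kind. Flows and semiflows are included through their
time-$\tau$ maps.

We also allow errors. For $\delta>0$, a \emph{$\delta$-generator} of
$f^{-1}|_A$ is a system $(X,g,\Lambda)$ satisfying the standing
assumption, together with a map $\pi:X\to A$ such that:
\begin{enumerate}
\item[(G1)] Each $z\in X$ has a neighborhood on which $\pi$ stays within
$\delta$ of $\pi(z)$.
\item[(G2)] $d(\pi(gz),f^{-1}\pi(z))\le\delta$ for all $z\in X$.
\item[(G3)] For each $x\in A$ and $n\ge0$, some $z\in\Lambda$ satisfies
$d(\pi(g^jz),f^{-j}x)\le\delta$ for $0\le j\le n$.
\end{enumerate}
Thus the readout may have small jumps, each step may have a small error,
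and each reversed trajectory segment need only be reproduced
approximately.

\begin{theorem}[Obstruction for continuous generators]
\label{thm:main}
Let $A$ be an attracting set of $F$, let $\tau>0$, and let
$f=\phi_\tau$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\dim M=3$, $F$ is $C^\infty$, $A$ is dissipative, and $f|_A$
has positive topological entropy.
\item[(b)] $F$ is $C^2$, and $f|_A$ has an ergodic hyperbolic measure
$\mu$ of positive entropy such that, for some $\rho>0$, the fiber
$\Cs(x)$ is totally disconnected for all $x$ in a set of positive
$\mu$-measure.
\end{enumerate}
Then there is $\delta>0$ such that $f^{-1}|_A$ has no
$\delta$-generator. In particular, it has no stable generator.
\end{theorem}

Part (a) is the main result. It assumes nothing about stable fibers,
hyperbolic splittings, or physical measures. Part (b) extends Lu's
theorem to the larger generator class whenever the target is an
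attracting set of a $C^2$ flow and the measure is hyperbolic. In both
parts the forward motion is generated stably by $f$ itself.

\begin{corollary}[Invertible maps]
\label{cor:maps}
Let $f_0$ be a $C^\infty$ diffeomorphism of a surface, and let $U_0$ be
open with compact closure and $f_0(\overline{U_0})\subset U_0$. Suppose
that the area of $f_0^n(U_0)$ decays exponentially and that $f_0$ has
positive topological entropy on
$A_0=\bigcap_{n\ge0}f_0^n(\overline{U_0})$. Then the conclusions of
Theorem~\ref{thm:main} hold for $f_0^{-1}|_{A_0}$.
\end{corollary}

\begin{proof}
The unit-time suspension of $A_0$ satisfies (a), and its time-one map is
$[x,t]\mapsto[f_0x,t]$. Given a $\delta$-generator of
$f_0^{-1}|_{A_0}$, use $g\times\mathrm{id}$ on $X\times[0,1]$, the
compact set $\Lambda\times[0,1]$, and the readout
$(z,t)\mapsto[\pi(z),t]$. The map $(x,t)\mapsto[x,t]$ is uniformly
continuous on $A_0\times[0,1]$. We therefore obtain a
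$\delta'$-generator of the reversed suspension, with $\delta'\to0$ as
$\delta\to0$. Theorem~\ref{thm:main} excludes this for small $\delta$.
Stable generators are then excluded by Lemma~\ref{lem:exact} below.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We define a structure on the target, called a countdown, and show that
it excludes $\delta$-generators. We then assume that no countdown exists
and contradict first (b) and then (a).

Rescale time so that $\tau=1$. As in Ref.~\cite{Lu2026}, we may take $M$
to be closed, by cutting off $F$ outside a neighborhood of
$\overline U$ and doubling a compact domain containing its support. We
write
\[
B_n(x,\epsilon)=\{y\in M: d(f^jx,f^jy)<\epsilon,\ 0\le j\le n\}
\]
for a Bowen ball. A \emph{continuum} is a compact connected set, and it
is \emph{nondegenerate} if it has more than one point.

\subsection{Stability gives generators of every accuracy}

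\begin{lemma}
\label{lem:exact}
A stable generator yields a $\delta$-generator for every $\delta>0$.
\end{lemma}

\begin{proof}
Extend $\pi$ to $X$ by giving each point the value of $\pi$ at a nearest
point of $\Lambda$. The extension is continuous at every point of
$\Lambda$. By Eq.~\eqref{eq:factor}, each point of $\Lambda$ therefore
has an open neighborhood on which $\pi$ oscillates by at most $\delta$
and the inequality in (G2) holds. Let $N$ be the union of these
neighborhoods, and replace $X$ by
$\{z:g^nz\in N\text{ for all }n\ge0\}$. This set is forward invariant,
and by Lyapunov stability it is a neighborhood of $\Lambda$. Hence the
standing assumption, (G1), and (G2) hold on it. Condition (G3) holds
with no error.
\end{proof}

\subsection{No generator can follow a countdown}

In this subsection $f$ may be any homeomorphism of a compact metric
space $A$. Let $V\subset A$ be compact, put
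\[
S=\bigcap_{n\in\Int}f^n(V),\qquad W=\bigcap_{n\ge0}f^{-n}(V),
\]
and suppose that $S$ lies in the interior of $V$ relative to $A$. The
compact sets $f^n(W)$ decrease to $S$.

A \emph{countdown} consists of such a set $V$, a number $\omega>0$, a
nonempty set $Y$ that is open and closed in $W\setminus S$ and satisfies
$W\cap f^{-1}(Y)=Y$, and continuous maps $\theta:W\to\Real/\Int$ and
$T:Y\to\Real$ with
\begin{equation}
\begin{gathered}
\theta\circ f=\theta+\omega,\qquad T\circ f=T+\omega,\\
T\equiv\theta\pmod 1\quad\text{on }Y.
\end{gathered}
\label{eq:countdown}
\end{equation}
Along a reversed trajectory emerging from $S$ through $Y$, the clock $T$
runs down from $+\infty$. Its fractional part extends continuously
to $S$.

\begin{proposition}[Countdown obstruction]
\label{prop:countdown}
If $f$ has a countdown, then $f^{-1}$ has no $\delta$-generator for
sufficiently small $\delta$.
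\end{proposition}

\begin{proof}
Fix $x\in Y$ and a sequence of integers $n\to\infty$ along which $f^nx$
converges to a point $x_*\in S$. Fix a real representative $\theta_*$ of
$\theta(x_*)$.

\emph{Constants.}
Choose $\beta>0$ such that, whenever $d(y,S)\le3\beta$, the closed
$\beta$-ball in $A$ about $f^{-1}y$ lies in $V$. Choose $L\ge1$ such
that $f^L(W)$ lies within $\beta/2$ of $S$, and set
$\alpha=\min\{\omega/2,1/(10L)\}$. The set
\[
W'=\{y\in W:d(y,S)\ge\beta/2\}
\]
is compact. Hence there is $\xi_1\in(0,\beta/2)$ such that two points of
$W'$ within $\xi_1$ of each other are either both outside $Y$, or both
in $Y$ with values of $T$ differing by less than $1/4$.

Finally, choose $\xi\in(0,\xi_1)$ with two properties. The phase
$\theta$ differs by at most $\alpha$ at points within $\xi$ of each
other. And for $k\le L$, the inequalities $d(y_i,fy_{i+1})\le\xi$,
$0\le i<k$, imply
\begin{equation}
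d(y_0,f^ky_k)\le\xi_1.
\label{eq:shortchain}
\end{equation}

\emph{Labels of chains.}
A \emph{chain} is a sequence $y_0,\ldots,y_j$ in $W$ with
$d(y_0,x_*)\le\xi$ and $d(y_i,fy_{i+1})\le\xi$ for $i<j$. Call it
\emph{outgoing} if $d(y_j,S)\ge\beta$. Its phases $\theta(y_i)$ have
unique real representatives $t_i$ satisfying
\begin{equation}
|t_0-\theta_*|\le\alpha,\qquad |t_{i+1}-t_i+\omega|\le\alpha.
\label{eq:lift}
\end{equation}
The \emph{label} of an outgoing chain is the integer $T(y_j)-t_j$ if
$y_j\in Y$, and is blank otherwise. We need three facts.

(i) Two outgoing chains of equal length that are termwise within $\xi$
have the same label. Indeed, $|t_i-t_i'|\le\alpha$ by induction:
Eq.~\eqref{eq:lift} bounds each new difference by $3\alpha<1/2$, and
that difference is within $\alpha$ of an integer. So the labels are both
blank, or are integers differing by less than $1/4+\alpha$.

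(ii) A chain has fewer than $L$ terms after any term $y_i$ with
$d(y_i,S)\ge\beta$. Otherwise Eq.~\eqref{eq:shortchain} would put $y_i$
within $\xi_1$ of $f^L(W)$, and so at distance less than $\beta$
from $S$.

(iii) If $y_0,\ldots,y_j$ and its initial segment $y_0,\ldots,y_i$ are
both outgoing, they have the same label. Here $k=j-i<L$ by (ii). The
points $y_i$ and $f^ky_j$ lie in $W'$ and are within $\xi_1$. Thus
$y_i\in Y$ exactly when $y_j\in Y$, and in that case
\[
|T(y_i)-T(y_j)-k\omega|<\tfrac14,\quad
|t_i-t_j-k\omega|\le\tfrac1{10}.
\]
The two integers therefore agree.

\emph{Labels of pseudo-orbits.}
A \emph{pseudo-orbit} will mean a sequence $(x_j)_{j\ge0}$ in $A$ with
$d(x_0,x_*)\le4\delta$ and $d(x_{j+1},f^{-1}x_j)\le\delta$. Its
\emph{exit time} $e\le\infty$ is the first $j$ with $x_j\notin V$. For
$j<e$, choose a point $y_j\in W$ nearest to $x_j$.

As $\delta\to0$, the distances $d(x_j,y_j)$ tend to zero, uniformly over
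pseudo-orbits and over $j<e$. To see this, put $x_{-i}=f^ix_*\in S$ for
$i\ge1$. If the assertion failed, a diagonal limit of the sequences
$(x_j,x_{j-1},\ldots)$ would be a forward $f$-orbit in $V$ starting
outside $W$, which is impossible.

We can now fix $\delta\le\beta$, using only the target, so that the
following hold. We have $e\ge1$ and $d(x_j,y_j)\le\beta$. Each finite
initial segment of $(y_j)$ is a chain. For two pseudo-orbits before
their exits, $d(x_j,x_j')\le\delta$ implies $d(y_j,y_j')\le\xi$.

If $e<\infty$, the choice of $\beta$ gives $d(x_{e-1},S)>3\beta$. The
chain $y_0,\ldots,y_{e-1}$ is then outgoing, and we give its label to
the pseudo-orbit. These labels obey a comparison rule:
\begin{quote}
If $e<\infty$ and $d(x_j,x_j')\le\delta$ for $j\le e$, then $e'<\infty$
and the two labels agree.
\end{quote}
Indeed, let $m=\min\{e,e'\}$. One of $x_{m-1},x'_{m-1}$ is farther than
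$3\beta$ from $S$, so both chains ending at index $m-1$ are outgoing.
They have the same label by (i). Fact (ii) gives $e'<\infty$, and (iii)
identifies this label with those of both pseudo-orbits.

\emph{The contradiction.}
Suppose that a $\delta$-generator exists. For large $n$ in our sequence,
the exact backward orbit of $f^nx$ is a pseudo-orbit. It exits $V$
because $x\notin S$, and it stays in $Y$ until then. Its label is an
integer $k_n$ with
\[
|k_n-(T(x)+n\omega-\theta_*)|\le\alpha,
\]
so $k_n\to\infty$. By (G3), the output of some $z_n\in\Lambda$ follows
this orbit within $\delta$ up to its exit time. Pass to a subsequence
with $z_n\to z_*\in\Lambda$.

By (G1), $z_*$ has a connected neighborhood $N$ on which $\pi$ stays
within $\delta$ of $\pi(z_*)$. Comparison with $\pi(z_n)$ and $f^nx$ for
one large $n$ shows that $\pi(N)$ lies within $4\delta$ of $x_*$. By
(G2), the output $(\pi(g^jz))_{j\ge0}$ of every $z\in N$ is a
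pseudo-orbit. For $k\in\Int$, let $N_k$ be the set of $z\in N$ whose
output has label $k$.

Continuity of $g$ and (G1) imply that states sufficiently close to a
given state have outputs within $\delta$ of its output, up to any
prescribed finite time. The comparison rule shows that $N_k$ is open
in $N$. On $N_k$, Eq.~\eqref{eq:lift} gives
\[
k\ge\min_{Y\cap W'}T-\theta_*-\alpha+(e-1)\omega/2,
\]
so the exit time is bounded there. A limit point of $N_k$ in $N$ can
thus be compared, up to this bound, with a nearby point of $N_k$. Hence
$N_k$ is also closed in $N$.

Since $N$ is connected, at most one $N_k$ is nonempty. But the
comparison rule gives $z_n\in N_{k_n}$ for all large $n$, and
$k_n\to\infty$.
\end{proof}

It remains to prove that each of (a) and (b) forces a countdown.
\emph{For the rest of Sec.~\ref{sec:proof}, assume that $f|_A$ has no
countdown.}

\subsection{Periodic orbits have no stable gaps}

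\begin{lemma}
\label{lem:periodic}
Let $p\in A$ lie on a hyperbolic periodic orbit $\gamma$, and give
$Z=\Wss(p)\cap A$ the topology of the strong-stable leaf $\Wss(p)$. If
$Z\ne\{p\}$, then $Z$ contains arbitrarily small nondegenerate continua
through $p$. If $\Wss(p)$ is a curve, each component of
$\Wss(p)\setminus\{p\}$ that meets $A$ is contained in $A$.
\end{lemma}

\begin{proof}
Let $\ell$ be the least period of $\gamma$. The map $R=\phi_\ell$
preserves $Z$, and its iterates contract compact subsets of the leaf
to $p$. We first show that $Z\setminus\{p\}$ has no nonempty compact
open subset.

Suppose that $C$ is one. The sets $R^k(C)$, $k\in\Int$, form a locally
finite family in $Z\setminus\{p\}$, so their union $Z'$ is open and
closed there. On $Z'$, the integer $k(z)=\max\{k:z\in R^k(C)\}$ is
locally constant, and $k(Rz)=k(z)+1$.

Take a small compact neighborhood $V$ of $\gamma$ in $A$. By the stable
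manifold theorem, $S=\gamma$ and $W$ lies in an embedded local stable
manifold of $\gamma$. The map $(z,t)\mapsto\phi_tz$ from
$\Wss(p)\times\Real$ to the stable manifold of $\gamma$ is a covering,
with deck group generated by $(z,t)\mapsto(Rz,t-\ell)$. Consequently
\[
\theta(\phi_tz)=t/\ell \bmod 1,\qquad T(\phi_tz)=k(z)+t/\ell
\]
are well defined and continuous, on $W$ and on
$Y=W\cap\bigcup_t\phi_t(Z')$ respectively. The set $Y$ is nonempty, open
and closed in $W\setminus\gamma$, and satisfies $W\cap f^{-1}(Y)=Y$.
This is a countdown with $\omega=1/\ell$, contrary to our assumption.

Now let $Z\ne\{p\}$, and intersect $Z$ with any closed leaf ball about
$p$. If the component of $p$ in this compact set were $\{p\}$, then $p$
would have a compact open neighborhood $C_0$ in $Z$. By invariance under
$R$, we have $C_0\ne\{p\}$. For large $k$, the set
$C_0\setminus R^k(C_0)$ would be a nonempty compact open subset of
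$Z\setminus\{p\}$. This proves the first assertion.

Finally, suppose that a branch of a one-dimensional leaf contains
$z\in A$ and $z'\notin A$. The points $R^{2k}z'$, $k\in\Int$, lie
outside $A$ and approach both ends of that branch. The part of $Z$
between two of them on opposite sides of $z$ is again nonempty, compact,
and open.
\end{proof}

\subsection{Typical points have no stable gaps}
\label{sec:typical}

Let $\mu$ be an ergodic hyperbolic measure on $A$ with positive entropy.
Its stable and unstable Oseledets spaces have dimensions $d_s,d_u\ge1$.
Write $v=(s,u)\in\Real^{d_s}\times\Real^{d_u}$ and
$|v|=\max\{|s|,|u|\}$, and let $Q=Q^s\times Q^u$ be the closed unit
ball.

\emph{Charts.}
Appendix~\ref{app:charts} provides, for almost every $x$, a
$1$-Lipschitz parametrization $\Phi_x$ of a cross-section, defined on a
fixed large ball. It sends $0$ to $x$, and its derivative there sends
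the two factors to the stable and unstable spaces. For small $|t|$, the
map $(s,u,t)\mapsto\phi_t\Phi_x(s,u)$ gives flow-box coordinates. On $Q$
we have
\begin{equation}
\phi_{1+t_x(v)}\Phi_x(v)=\Phi_{fx}(P_xv),\qquad |t_x(v)|\le|v|/2,
\label{eq:section}
\end{equation}
with $P_x(0)=0$. The maps $P_x$ are as $C^1$-close as we wish to
block-diagonal linear maps that uniformly contract $s$ and uniformly
expand $u$. These linear maps and their inverses are uniformly bounded.

The Hadamard--Perron theorem (Ref.~\cite{KH1995}, Theorem~6.2.8 and
Sec.~S.4) gives the following for any sequence of maps sufficiently
$C^1$-close to such linear maps. The points whose forward orbits stay in
$Q$ form the \emph{stable graph} of a $\tfrac1{10}$-Lipschitz map
$Q^s\to Q^u$. Distances between these orbits shrink at each step by a
fixed factor $\kappa<1$. Backward orbits define an \emph{unstable graph}
in the same way. Moreover, the differences between any two orbit
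segments of $m$ steps in $Q$ satisfy
\begin{equation}
\begin{aligned}
|\Delta u_0|&\le\tfrac12|\Delta s_0|+2\kappa^m,\\
|\Delta s_m|&\le\tfrac12|\Delta u_m|+2\kappa^m.
\end{aligned}
\label{eq:cones}
\end{equation}
The first bound holds because the cone
$|\Delta u|>|\Delta s|/2$ is preserved and $|\Delta u|$ grows in it by
at least $1/\kappa$ per step. The second is its time reverse.

Let $w_x:Q^s\to Q^u$ describe the stable graph for the sequence
$(P_{f^jx})$. The image under $\Phi_x$ of the unstable graph lies in
$A$. Indeed, its backward trajectories approach $A$ by
Eq.~\eqref{eq:section}, so they are in $U$ at arbitrarily negative
times. This is the trapping argument of Ref.~\cite{Lu2026}, Lemma~3.

\emph{Blocks.}
A \emph{block} is a compact set $K$ on which $\Phi_y$ and $w_y$ depend
continuously on $y$, in the $C^1$ and uniform topologies respectively.
By Lusin's theorem, every measurable set is, up to a null set, a
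countable union of blocks. For $x,y\in K$ close together, let $J_y$ be
the projection along the flow from the section at $y$ to the section at
$x$, written in coordinates. As $y\to x$, the flow times tend to zero
and $J_y$ tends to the identity in $C^1$. The two graphs at $y$
therefore appear in the coordinates at $x$ as $\tfrac14$-Lipschitz
graphs over the balls of radius $1/2$. They pass through the section
coordinates $(s_y,u_y)$ of $y$.

Almost every $x\in K$ has the following \emph{accumulation property}.
There are points $y\in K$ arbitrarily close to $x$ with $|u_y|<|s_y|$,
and when $d_s=1$ both signs of $s_y$ occur. The same holds with $s$ and
$u$ exchanged.

To verify this, we use the standard consequence of Ref.~\cite{LY1985}
that, for an ergodic measure of positive entropy of a $C^2$
diffeomorphism, the conditional measures on stable and unstable leaves
have no atoms. A point at which the stable half of the property fails is
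isolated in the intersection of $K$ with its stable leaf, or isolated on
one side if $d_s=1$. Each leaf has only countably many such points. The
Borel set where that half fails is therefore null, and the unstable half
is identical.

\begin{lemma}
\label{lem:typical}
For $\mu$-almost every $x$, the set
\[
Z_x=\{s\in Q^s:\Phi_x(s,w_x(s))\in A\}
\]
contains a continuum joining $0$ to $\partial Q^s$. If $d_s=1$, then
$Z_x=Q^s$.
\end{lemma}

\begin{proof}
Almost every $x$ lies in a block $K$, has the accumulation property, and
has return times $n_k\to\infty$ with $f^{n_k}x\in K$ and
$f^{n_k}x\to x$. Fix such a point.

\emph{Closing the orbit.}
For large $k$, repeat periodically the sequence
\[
P_x,\ \ldots,\ P_{f^{n_k-2}x},\ J_{f^{n_k}x}\circ P_{f^{n_k-1}x}.
\]
It has a stable graph $w_k$. Any limit of points on these graphs has its
forward orbit under $(P_{f^jx})$ in $Q$. Hence $w_k\to w_x$ uniformly.

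The composition $R_k$ over one period restricts to an injective
contraction of the graph of $w_k$, with a fixed point $v_k=(s_k,u_k)$.
Apply Eq.~\eqref{eq:cones} over one period to $v_k$ and to $0$, whose
orbit ends at $J_{f^{n_k}x}(0)\to0$. This gives
\[
|u_k|\le\tfrac12|s_k|+o(1),\qquad |s_k|\le\tfrac12|u_k|+o(1),
\]
so $v_k\to0$. The point $p_k=\Phi_x(v_k)$ is periodic for the flow. By
the invariant cones, its orbit is hyperbolic with $d_s$ contracting
directions. For large $k$ it lies in $U$, and therefore in $A$. Near
$v_k$, the graph of $w_k$ is the homeomorphic projection along the flow
of a neighborhood of $p_k$ in $\Wss(p_k)$.

\emph{Filling the periodic graph.}
Put $Z_k=\{s:\Phi_x(s,w_k(s))\in A\}$, and regard $R_k$ as a map of
$Q^s$. Invariance of $A$ gives $R_k^{-1}(Z_k)=Z_k$.

Choose $y\in K$ near $x$ with $|u_y|<|s_y|$. Its unstable graph meets
the graph of $w_x$ at a unique point $(s,u)$. The bounds
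$|u|\le|s|/4$ and $|s-s_y|\le|u-u_y|/4$ imply
\[
|s-s_y|\le|s_y|/3.
\]
Thus $s\ne0$, and $s$ has the sign of $s_y$ if $d_s=1$. The same
unstable graph meets the graph of $w_k$ at points converging to $(s,u)$,
and these points represent points of $A$. Since $s_k\to0$, for large $k$
the set $Z_k$ contains a point other than $s_k$. If $d_s=1$, it contains
points on both sides of $s_k$. Iterating $R_k^2$ produces such points
arbitrarily close to $s_k$.

Lemma~\ref{lem:periodic} now applies at $p_k$. If $d_s=1$, it shows that
$Z_k$ contains a neighborhood of $s_k$, and then $Z_k=Q^s$ by
invariance. In general it gives a nondegenerate continuum in $Z_k$
through $s_k$. For large $j$, this continuum leaves the topological ball
$R_k^j(Q^s)$, which is a neighborhood of $s_k$. It therefore has a
subcontinuum in that ball joining $s_k$ to $R_k^j(\partial Q^s)$.
Pulling back gives a continuum in $Z_k$ from $s_k$ to $\partial Q^s$.

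Take a Hausdorff limit along a subsequence. Since $A$ is closed,
$s_k\to0$, and $w_k\to w_x$, both assertions follow.
\end{proof}

\emph{Proof under hypothesis (b).}
For $v$ on the stable graph at $x$, let $(v_j)$ be its orbit under
$(P_{f^jx})$, and put $t_j=t_{f^jx}(v_j)$. Equation~\eqref{eq:section}
gives
\begin{equation}
\begin{gathered}
f^n\phi_t\Phi_x(v)=\phi_{t-t_0-\cdots-t_{n-1}}\Phi_{f^nx}(v_n),\\
|v_n|\le\kappa^n|v|,\qquad |t_n|\le\kappa^n|v|.
\end{gathered}
\label{eq:phase}
\end{equation}
Set $\Theta(v)=\sum_{j\ge0}t_j$ and $\Xi(v)=\phi_{\Theta(v)}\Phi_x(v)$.
The map $\Xi$ is continuous, and it is injective near $0$ by the
flow-box coordinates. By Eq.~\eqref{eq:phase},
$d(f^n\Xi(v),f^nx)$ is at most a constant times $\kappa^n|v|$.

Lemma~\ref{lem:typical} provides arbitrarily small nondegenerate
continua through $0$ in $Z_x$. The map $s\mapsto\Xi(s,w_x(s))$ sends a
sufficiently small one to a nondegenerate continuum in $\Cs(x)$. This
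holds for almost every $x$ and contradicts (b).\hfill$\square$

\subsection{Stable manifolds act as walls}

From now on assume (a). Every ergodic measure $\mu$ of positive entropy
on $A$ is then hyperbolic, with $d_s=d_u=1$. By
Lemma~\ref{lem:typical}, we may restrict attention to blocks $K$ on
which $Z_y=Q^s$.

Fix $x\in K$ and $\epsilon'>0$. For small $b>0$, consider the flow box
$\Pi=\{|s|,|u|,|t|\le b\}$ at $x$. For $y\in K$ sufficiently close to
$x$, write the stable graph of $y$ in these coordinates as
$u=w_{y,x}(s)$. Then $|w_{y,x}|<b/2$ on $[-b,b]$, and $w_{y,x}\to w_x$
uniformly as $y\to x$. Define the \emph{wall}
\[
\Sigma_y=\{(s,u,t)\in\Pi:u=w_{y,x}(s)\}.
\]
Its points have the form $\phi_t\Phi_y(v)$, with $v$ on the stable graph
at $y$ and $|v|,|t|\le2b$. If $b$ is small enough, Eq.~\eqref{eq:phase}
and $Z_y=Q^s$ give
\begin{equation}
y\in\Sigma_y\subset A\cap B_n(y,\epsilon')\qquad(n\ge0).
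\label{eq:wall}
\end{equation}
In particular, $u-w_{y,x}(s)$ has constant sign on each connected subset
of $\Pi\setminus A$.

Given $\epsilon,\lambda>0$ and $m\ge1$, consider the points $x\in M$
with the following property: every connected set
$C\subset M\setminus A$ with $x\in C$ and $\diam C\le\lambda$ satisfies
$\diam f^j(C)<\epsilon$ for $0\le j\le m$. Points of $A$ have this
property vacuously. Let $O(\lambda,m)$ be the \emph{interior} of the set
of all such points. It grows as $\lambda$ decreases.

\begin{lemma}
\label{lem:calm}
For every $\epsilon>0$, the Borel set
\[
G=\bigcup_{k\ge1}\bigcap_{m\ge1}O(1/k,m)
\]
has full measure for every ergodic measure of positive entropy on $A$.
\end{lemma}

\begin{proof}
Let $x\in K$ have the accumulation property, and construct $\Pi$ with
$\epsilon'=\epsilon/3$. Choose $\lambda$ so that the $2\lambda$-ball
about $x$ lies in $\Pi$. This choice does not depend on $m$.

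There are $y^\pm\in K$ arbitrarily near $x$ with
$|s_{y^\pm}|<\pm u_{y^\pm}$. The slope bound gives
$w_{y^-,x}(0)<0<w_{y^+,x}(0)$. Hence the slab
\[
\{(s,u,t)\in\Pi: w_{y^-,x}(s)<u<w_{y^+,x}(s)\}
\]
is a neighborhood of $x$. Given $m$, the open set $B_m(x,\epsilon/3)$
contains the compact wall $\Sigma_x$. It therefore contains the slab
when $y^\pm$ are close enough to $x$.

Let $C\subset M\setminus A$ be connected, have diameter at most
$\lambda$, and meet the slab at distance less than $\lambda$ from $x$.
Then $C$ lies in $\Pi$ and crosses neither wall, so it lies in the slab.
Thus $x\in O(\lambda,m)$ for every $m$.
\end{proof}

\subsection{The complement grows subexponentially}

The set $D=\overline U\setminus f(U)$ is compact and disjoint from $A$.
Let $\mathcal N_n(\lambda)$ be the least number of connected subsets of
$M\setminus A$, each of diameter at most $\lambda$, needed to cover
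$f^n(D)$.

\begin{proposition}
\label{prop:growth}
For each $\lambda>0$,
$\limsup_{n\to\infty}n^{-1}\log\mathcal N_n(\lambda)\le0$.
\end{proposition}

Embed $M$ in a Euclidean space. We may use the induced metric, since the
assertions of Theorem~\ref{thm:main} do not depend on the Riemannian
metric. An \emph{$r$-cell} is the image of a $C^r$ map $[0,1]^3\to M$
whose derivatives of orders $1,\ldots,r$ have norm at most $1$.
Subdividing the cube covers a cell by $O(\lambda^{-3})$ connected
subsets of diameter at most $\lambda$, for $\lambda\le1$.

We use Yomdin's lemma in the following form, derived in
Appendix~\ref{app:yomdin}. This is the only step that needs $F$ to be
$C^\infty$.
\begin{quote}
(Y) For each $\eta>0$ there are $r$, $\epsilon>0$, and $C_Y$ such that,
for every $r$-cell $\sigma$, $x\in M$, and $m\ge1$, the set
$f^m(\sigma\cap B_m(x,\epsilon))$ is covered by at most $C_Ye^{\eta m}$
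$r$-cells contained in $f^m(\sigma)$.
\end{quote}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Fix $\eta>0$, and take $r,\epsilon,C_Y$ from (Y). In this proof a
\emph{cell} is an $r$-cell contained in $M\setminus A$. By subdivision,
there is $C_1\ge1$ such that the $f$-image of any cell is a union of at
most $C_1$ cells. With $H(q)=-q\log q-(1-q)\log(1-q)$, choose
$\zeta\in(0,1/4)$ so that
\begin{equation}
H(2\zeta)+2\zeta\log C_1\le\eta.
\label{eq:zeta}
\end{equation}

\emph{One invariant measure.}
We claim that for each invariant probability measure $\nu$ on $A$ there
are an open set $O\subset M$ and $m\ge1$ such that $\nu(O)>1-\zeta$ and,
for every cell $\sigma$,
\begin{equation}
f^m(\sigma\cap O)\text{ is covered by at most }e^{3\eta m}\text{ cells.}
\label{eq:cheap}
\end{equation}
Write $\nu=\nu_0+\nu_+$, collecting the ergodic components of zero and
of positive entropy. By Lemma~\ref{lem:calm}, there is $\lambda_0>0$
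such that $\nu_+(M\setminus O(\lambda_0,m))<\zeta/2$ for all $m$.

If $\nu_0\ne0$, its normalization has entropy zero, because entropy is
the average over ergodic components~\cite{Walters1982}. Take a finite
partition into sets of diameter less than $\epsilon$, and refine it over
the times $0,\ldots,m$. The refinement has Shannon entropy $o(m)$. By
Markov's inequality, its atoms of normalized measure less than
$e^{-\eta m}$ have total measure $o(1)$. For large $m$, at most
$e^{\eta m}$ Bowen balls $B_m(\cdot,\epsilon)$ therefore cover all but
$\zeta/2$ of $\nu_0$.

Let $O$ be the union of these balls with $O(\lambda_0,m)$. Split a cell
$\sigma$ into at most $C_2=C_2(\lambda_0)$ connected sets of diameter at
most $\lambda_0$. Each one that meets $O(\lambda_0,m)$ lies in a single
Bowen ball. By (Y), $f^m(\sigma\cap O)$ is covered by at most
$(C_2+e^{\eta m})C_Ye^{\eta m}$ cells. For large $m$ this proves the
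claim.

\emph{All orbits.}
The condition $\nu'(O)>1-\zeta$ defines a weakly open set of probability
measures $\nu'$ on $M$. Finitely many such sets, arising from pairs
$(O_i,m_i)$, cover the compact set of invariant measures on $A$. Orbits
from $D$ approach $A$ uniformly, so every limit of their empirical
measures, as the length tends to infinity, is an invariant measure on
$A$. Hence, for all large $n$ and every $y\in D$, there is an $i$ such
that $f^jy\in O_i$ for more than $(1-\zeta)n$ of the times $0\le j<n$.

Divide this orbit segment into steps, starting at $j=0$. If
$f^jy\in O_i$ and $j+m_i\le n$, take a long step of length $m_i$.
Otherwise take a short step of length one. For large $n$ there are at
most $\zeta n+m_i\le2\zeta n$ short steps. For given $i$, their
positions determine the division, so at most $e^{H(2\zeta)n}$ divisions
occur.

Cover $D$ by finitely many cells, and follow the points with a given
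index $i$ and a given division. A long step multiplies the number of
cells needed to cover them by at most $e^{3\eta m_i}$, by
Eq.~\eqref{eq:cheap}. A short step multiplies it by at most $C_1$.
Summing over indices and divisions and using Eq.~\eqref{eq:zeta}, we
cover $f^n(D)$ by $O(e^{4\eta n})$ cells. Thus
$\mathcal N_n(\lambda)=O(e^{4\eta n})$, and $\eta$ was arbitrary.
\end{proof}

\subsection{Dissipation forces exponential growth}

By the variational principle~\cite{Walters1982}, $A$ carries an ergodic
measure $\mu$ with $h_\mu(f)>0$. The Brin--Katok
theorem~\cite{BrinKatok1983} states that, for almost every $y$,
\[
\lim_{\epsilon\to0}\liminf_{n\to\infty}
-\tfrac1n\log\mu(B_n(y,\epsilon))=h_\mu(f).
\]
So there are $a,\epsilon>0$, an integer $n_0$, and a block $K$ of
positive measure on which $Z_y=Q^s$ and
\begin{equation}
\mu(B_n(y,\epsilon))\le e^{-an}\qquad(y\in K,\ n\ge n_0).
\label{eq:BK}
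\end{equation}
Take $x$ in the support of $\mu|_K$, and construct the box $\Pi$ with
$\epsilon'=\epsilon/2$. Choose $\lambda>0$ so that the $3\lambda$-ball
about $x$ lies in $\Pi\cap U$ and Eq.~\eqref{eq:wall} holds for every
point of $K'=\{y\in K:d(x,y)<\lambda\}$. Then $\mu(K')>0$.

For large $n$, choose a maximal set $y_1,\ldots,y_k\in K'$ with
$y_j\notin B_n(y_i,\epsilon)$ for $i\ne j$. These Bowen balls cover
$K'$, so Eq.~\eqref{eq:BK} gives
\begin{equation}
k\ge\mu(K')e^{an}.
\label{eq:many}
\end{equation}
The sets $B_n(y_i,\epsilon/2)$ are disjoint. By Eq.~\eqref{eq:wall}, so
are the walls $\Sigma_{y_i}$. Number them in increasing order of their
$u$-coordinates.

Let $L_f>1$ be a Lipschitz constant for $f$, and let $\Delta_i$ be the
Riemannian ball about $y_i$ of radius $\epsilon L_f^{-n}/2$. This radius
is less than $\lambda$ for large $n$. The ball $\Delta_i$ is connected
and lies in $\Pi\cap B_n(y_i,\epsilon/2)$. It therefore lies above every
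wall of smaller index and below every wall of larger index.

The volume of $\Delta_i$ is at least a constant times $L_f^{-3n}$. Since
$A$ is dissipative, there is an integer $q$, independent of $n$, such
that $\vol f^{qn}(U)<\vol\Delta_i$ for all large $n$ and all $i$. We can
thus choose
\[
y_i'\in\Delta_i\setminus f^{qn}(U)\subset\bigcup_{0\le j<qn}f^j(D).
\]
A connected subset of $M\setminus A$ of diameter at most $\lambda$ that
contains $y_i'$ lies in $\Pi$. It cannot also contain $y_j'$ with
$j\ge i+2$, because $\Sigma_{y_{i+1}}$ separates the two points in
$\Pi$. Each such set therefore contains at most two of the chosen
points. By Eq.~\eqref{eq:many},
\[
\mu(K')e^{an}\le2\sum_{0\le j<qn}\mathcal N_j(\lambda)
\]
for all large $n$, contradicting Proposition~\ref{prop:growth}.

Hence (a) also forces a countdown. Proposition~\ref{prop:countdown} and
Lemma~\ref{lem:exact} complete the proof of
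Theorem~\ref{thm:main}.\hfill$\square$

\section{Lorenz dynamics and other examples}
\label{sec:examples}

\subsection{Application to the Lorenz family}

For any $\sigma,r,b>0$, the system
\begin{equation}
\begin{aligned}
\dot x_1&=\sigma(x_2-x_1),&\quad \dot x_2&=x_1(r-x_3)-x_2,\\
\dot x_3&=x_1x_2-bx_3
\end{aligned}
\label{eq:lorenz}
\end{equation}
has divergence $-(\sigma+1+b)$, so all of its attracting sets are
dissipative. It also has a global attractor. Indeed, the function
$rx_1^2+\sigma x_2^2+\sigma(x_3-2r)^2$ has time derivative
\[
-2\sigma\,(rx_1^2+x_2^2+bx_3^2-2brx_3),
\]
which is negative outside a bounded set.

Theorem~\ref{thm:main}(a) applies, at all such parameters, to every
attracting set of positive topological entropy. This includes parameters
at which singular hyperbolicity fails. It also includes the global
attractor whenever the flow has a horseshoe, even if the chaos is only
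transient for typical initial states.

At $(\sigma,r,b)=(10,28,8/3)$, the Lorenz attractor has positive
entropy~\cite{Tucker2002,APPV2009}. We recover the Lorenz application of
Ref.~\cite{Lu2026}, now for all stable generators and with a positive
error tolerance. No information about the stable fibers is used.

\subsection{Forced oscillators and H\'enon maps}

The pendulum $\ddot q+c\dot q+\sin q=a\cos\Omega t$, with $c,\Omega>0$,
defines a flow on $S^1\times\Real\times S^1$ with divergence $-c$. The
region $|\dot q|<(2+|a|)/c$ is trapping. Whenever the resulting
attractor has positive entropy, its reversal has no stable generator.

Corollary~\ref{cor:maps} covers every positive-entropy attracting set of
the H\'enon map $(x,y)\mapsto(1-ax^2+y,bx)$ with $0<|b|<1$. At
$(a,b)=(1.4,0.3)$ there is a trapping quadrilateral~\cite{Henon1976},
and the saddle inside it has a transverse homoclinic
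point~\cite{MisiurewiczSzewc1980}. The attracting set of this
quadrilateral therefore has an arrow of time. The conclusion does not
require knowing whether that set carries a chaotic physical measure.

\subsection{Chaos, dissipation, and dimension three are needed}

A normally contracting limit cycle in $\Real^3$ is dissipative and can
be generated stably in both directions. So the entropy assumption in
Theorem~\ref{thm:main}(a) cannot be dropped.

Next let $F_0$ be a smooth vector field of positive entropy on $S^3$,
for example a cutoff of the classical Lorenz field. The whole sphere is
an attracting set, and $-F_0$ generates its reversal. So dissipation
cannot be dropped.

Finally, in polar coordinates $(\varrho,x)\in(0,\infty)\times S^3$ on
$\Real^4\setminus\{0\}$, consider
\[
\dot\varrho=-k(\varrho-1),\qquad\dot x=\pm F_0(x).
\]
For large $k$ and either sign, the unit sphere is a dissipative
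attracting set of positive entropy. Each system is a stable generator of
the reversal of the other. Thus (a) is false in dimension four, where a
further condition such as (b) is required.

\section{Discussion}
\label{sec:discussion}

In three dimensions, the arrow of time found in Ref.~\cite{Lu2026}
belongs to smooth dissipative chaos in general. Its source on the
generator side is topological: the label in
Proposition~\ref{prop:countdown} cannot take two integer values on a
small connected set of states. Nonsmooth activations, noninvertible
updates, delays, and infinitely many latent variables do not help, as
long as the model is continuous and has a compact stable set in a
locally connected state space. This applies equally to a plant combined
with an autonomous feedback controller.

The tolerance $\delta$ depends only on the sampled target and its
metric, so larger models cannot drive the errors in (G1)--(G3) to zero.
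We have not estimated $\delta$. Condition (G3) concerns all reversed
trajectory segments of all lengths. The theorem therefore leaves room
for models that predict over a fixed horizon or that only approximate
long-term statistics.

Lu's theorem also allows targets that are arbitrary homeomorphisms, and
measures with additional zero exponents. Theorem~\ref{thm:main} does not
cover those cases, although Proposition~\ref{prop:countdown} applies to
any of them that has a countdown. We leave open whether the fiber
condition alone excludes continuous generators in that generality, and
whether (a) holds for targets of finite smoothness.

\appendix

\section{Charts on cross-sections}
\label{app:charts}

We adapt the usual Lyapunov charts to cross-sections; compare
Ref.~\cite{LianYoung2012}. Call a positive measurable function
\emph{tempered} if its logarithm is $o(|n|)$ along almost every orbit
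$(f^nx)$. We use two results from Ref.~\cite{KH1995}, Sec.~S.2, valid
for each $\varepsilon>0$.

First, the Oseledets--Pesin reduction gives measurable linear
coordinates on the tangent spaces, tempered together with their
inverses, in which $Df$ is block diagonal. The block with exponent
$\chi$ has singular values in
$[e^{\chi-\varepsilon},e^{\chi+\varepsilon}]$. Second, every tempered
function has a positive measurable minorant $r$ with
$e^{-\varepsilon}\le r(fx)/r(x)\le e^{\varepsilon}$.

Take $\varepsilon$ smaller than one third of every nonzero $|\chi|$. Let
$C(x):\Real^{d_s}\times\Real^{d_u}\to E^s_x\oplus E^u_x$ be these
coordinates on the nonzero blocks, and put
\[
\Psi_x(v,t)=\phi_t(\exp_xC(x)v).
\]
The derivative $D\Psi_x(0)=(C(x),F(x))$ and its inverse have tempered
norms. This is because $F(x)$ spans the remaining Oseledets space, and
$|F(f^nx)|=|Df^n(x)F(x)|$ has exponent zero. Equilibria of $F$ thus
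cause no difficulty.

The flow has bounded second derivatives for bounded times. The inverse
function theorem therefore gives a tempered function $\ell\ge1$ with the
following properties on the ball of radius $1/\ell(x)$. The map $\Psi_x$
is an $\ell(x)$-Lipschitz embedding, and
$\widetilde f_x=\Psi_{fx}^{-1}\circ f\circ\Psi_x$ is defined, using the
local inverse at $fx$, with second derivative at most $\ell(x)$. The
derivative $D\widetilde f_x(0)$ is block diagonal, with entry $1$ in the
$t$-direction.

For a small constant $c>0$, choose $r\le c/\ell$ as in the second
result, and define
\[
\begin{aligned}
\Phi_x(v)&=\Psi_x(r(x)v,0),\\
\widetilde f_x(r(x)v,0)&=\bigl(r(fx)P_xv,\,-t_x(v)\bigr).
\end{aligned}
\]
The blocks of $DP_x(0)$ have singular values in
$[e^{\chi-2\varepsilon},e^{\chi+2\varepsilon}]$. Uniformly in $x$, we
have $\|D^2P_x\|=O(c)$ and $|t_x(v)|=O(c)|v|^2$ on $Q$, and $\Phi_x$ has
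Lipschitz constant $O(c)$. Taking $c$ small gives
Eq.~\eqref{eq:section} and the other properties listed in
Sec.~\ref{sec:typical}. It also lets us define all $\Phi_x$ on a fixed
ball containing a unit neighborhood of $Q$ and of every $P_x(Q)$, as
required for the projections $J_y$.

\section{The covering estimate}
\label{app:yomdin}

The Yomdin--Gromov lemma~\cite{Yomdin1987,Gromov1987} states the
following. For positive integers $r,k$ there is a constant $c$ such
that, for each $C^r$ map $h:[0,1]^3\to\Real^k$, the preimage of the unit
ball is covered by the images of at most $c(1+\|D^rh\|)^{3/r}$ maps
$\vartheta:[0,1]^3\to[0,1]^3$. Each $h\circ\vartheta$ is $C^r$, with
derivatives of orders $1,\ldots,r$ bounded by $1$.

Regard $M$ as a subset of $\Real^k$, and extend $f$ to a smooth
compactly supported map of $\Real^k$ with Lipschitz constant $L>1$. Fix
$r$ and $q$. Let $\psi:[0,1]^3\to M$ have derivatives of orders
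$1,\ldots,r$ bounded by $\epsilon$, and put
\[
h=\epsilon^{-1}(f^q\circ\psi-f^qx).
\]
In the chain rule for $D^rh$, the term containing $Df^q$ is at most
$L^q$, and every other term carries a positive power of $\epsilon$. So
$\|D^rh\|\le2L^q$ for small $\epsilon$, uniformly in $\psi$ and $x$.

The lemma covers the part of $f^q\circ\psi$ within $\epsilon$ of $f^qx$
by at most $c'L^{3q/r}$ reparametrized pieces, again with derivatives
bounded by $\epsilon$. Here $c'$ depends only on $r$ and $k$. Given
$\eta$, choose $r$ with $3r^{-1}\log L\le\eta/2$, then $q$ with
$q^{-1}\log c'\le\eta/2$, and then $\epsilon$. Iterating along the orbit
of $x$ costs a factor of at most $e^{\eta q}$ for every $q$ steps. The
initial subdivision of an $r$-cell, and the subdivision after the last
fewer than $q$ steps, cost a constant factor. This proves (Y).

\end{document}
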